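\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{2^{\wedge}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{frontmatter}
\title{A sharp inverse theorem beyond the Freiman--Lev bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq[0,l]$ consist of $k$ integers, with $0,l\in A$, $\gcd(A)=1$ and $l\ge 2k-4$, and let $\rs A$ be the set of sums of two distinct elements of $A$. Wang and Tang proved the Freiman--Lev conjecture that $|\rs A|\ge 3k-7$ for $k>7$. Write $|\rs A|=3k-7+b$. We prove that if $k$ is large and $b\le\varepsilon k$, where $\varepsilon>0$ is absolute, then either $l\le 2k-4+2b$ or $A$ lies in a bi-arithmetic progression of length at most $k+b$. Both bounds are attained. This determines all large sets with $l\ge 2k-3$ for which the Freiman--Lev bound is an equality. With $2b$ replaced by $Cb$ for an absolute constant $C$, the conclusion holds for all $b<(k-10)/3$, and this range is best possible.
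\end{abstract}
\end{frontmatter}

\section{Introduction}

For a finite subset $A$ of an abelian group, put
$$2A=\{a+a': a,a'\in A\},\qquad \rs A=\{a+a': a,a'\in A,\ a\ne a'\}.$$
All intervals are intervals of integers, $\Z_l=\Z/l\Z$, and $d\cdot A=\{da:a\in A\}$. A set $A\subseteq\Z$ is \emph{normalized} if $\min A=0$ and $\gcd(A)=1$. In all that follows, $A$ denotes a finite normalized set, and
$$k=|A|,\qquad l=\max A,\qquad b=|\rs A|-(3k-7).$$

The starting point is a theorem of Freiman \cite{Freiman} from 1959.

\begin{thmA}
If $k\ge3$, then $|2A|\ge\min\{l+k,\,3k-3\}$.
\end{thmA}

Freiman, Low and Pitman \cite{FLP} obtained a first analogue for restricted sumsets in 1999. In 2000, Lev \cite{Lev} found the exact bound for dense sets.

\begin{thmB}
If $k\ge3$ and $l\le 2k-5$, then $|\rs A|\ge l+k-2$.
\end{thmB}

For $l\ge2k-4$, Freiman and Lev conjectured the bound $3k-7$. Schoen \cite{Schoen} proved it up to an error $o(k)$, and Wang and Tang \cite{WT1,WT2,WT3} proved it in full.

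\begin{thmC}
If $k>7$ and $l\ge2k-4$, then $|\rs A|\ge3k-7$.
\end{thmC}

Wang \cite{Wang} has since extended Theorem C to sums of $h$ distinct elements. The sets attaining equality in Theorem C were determined in \cite{WT2} in two situations. One is $l=2k-3$. The other is that $l\ge 2k-2$ and the $i$th positive element of $A$ is less than $2i$ for every $i\le k-2$.

For ordinary sumsets, the structure is known at the bound $3k-3$ and some way beyond it. A \emph{bi-arithmetic progression} is a union $I\cup J$ of two nonempty arithmetic progressions with the same difference such that $2I$, $I+J$ and $2J$ are pairwise disjoint. Its \emph{length} is $|I|+|J|$. Freiman \cite{FreimanBook} studied the sets with $|2A|=3k-3$ and $|2A|=3k-2$, and in 2007 Jin \cite{Jin} proved the following result.

\begin{thmD}
There is an $\varepsilon_0>0$ with the following property. If $k$ is sufficiently large and $|2A|=3k-3+b'$ with $0\le b'\le\varepsilon_0k$, then $l\le 2k-2+2b'$ or $A$ is contained in a bi-arithmetic progression of length at most $k+b'$.
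\end{thmD}

Our main result is the exact analogue of Theorem D for restricted sumsets.

\begin{thm}\label{T1}
There are absolute constants $\varepsilon>0$ and $K$ with the following property. Suppose that $k\ge K$, $l\ge2k-4$ and $|\rs A|=3k-7+b$ with $b\le\varepsilon k$. Then at least one of the following holds:

(i) $l\le 2k-4+2b$, that is, $|\rs A|\ge l/2+2k-5$;

(ii) $A$ is contained in a bi-arithmetic progression of length at most $k+b$.
\end{thm}

Each alternative forces $b\ge0$. So for large $k$, Theorem \ref{T1} contains Theorem C, which is not used in the proof. The case $b=0$ gives the extremal sets, in particular all large extremal sets for the main theorem of \cite{WT3}.

\begin{cor}\label{C1}
Let $k\ge K$ and $l\ge2k-3$. Then $|\rs A|=3k-7$ if and only if $A$ is a bi-arithmetic progression $I\cup J$ with $|I|,|J|\ge2$.
\end{cor}

At the cost of a larger coefficient of $b$ in (i), we reach the optimal range of $b$.

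\begin{thm}\label{T2}
There is an absolute constant $C$ with the following property. Suppose that $k$ is sufficiently large, $l\ge2k-4$ and $b<(k-10)/3$. Then $l\le2k-4+Cb$ or $A$ is contained in a bi-arithmetic progression of length at most $k+b$.
\end{thm}

A map $f:A\to\Z$ is a \emph{Freiman homomorphism} if $f(a)+f(a')$ depends only on $a+a'$, where $a=a'$ is allowed. We call $A$ \emph{one-dimensional} if every such map is the restriction of an affine function. If $k\ge3$ and $A$ is the union of two nonempty sets $A_1,A_2$ with $2A_1$, $A_1+A_2$, $2A_2$ pairwise disjoint, then the indicator function of $A_1$ shows that $A$ is not one-dimensional.

The following examples show in what sense the results are sharp. In them, $N$ is a large integer.

\begin{itemize}
\item Let $A=4\cdot[0,m]\cup\{1,3,\ldots,2j+1\}$ with $2\le j\le m$. Then $k=m+j+2$ and $|\rs A|=4m+2j-1$, so $b=m-j$ and $l=2k-4+2b$. A Freiman homomorphism on $A$ is affine on $\{0,1,3,4,5\}$, and hence on $A$. So $A$ is one-dimensional, and (ii) fails since $l+1>k+b$. Thus (i) is exact whenever $0\le b\le k-6$ and $b\equiv k\pmod 2$. In particular, Corollary \ref{C1} does not extend to $l=2k-4$.
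\item The set $[0,k-3]\cup\{N,N+b+1\}$, with $0\le b\le k-5$, has $3k-7+b$ restricted sums and needs the full length $k+b$ in (ii).
\item The set $[0,m-1]\cup[N,N+m]\cup[2N+1,2N+m]$, with $m\ge3$, has $k=3m+1$ and $b=(k-10)/3$. It violates the conclusion of Theorem \ref{T2}.
\item The set $\{0,1\}\cup[N-1,N+2]\cup[2N-1,2N+2]\cup\{3N,3N+1\}$ has $k=12$ and $b=0$. So the inverse results, unlike Theorem C, do not hold for all $k>7$.
\end{itemize}

We expect that $C=2$ is admissible in Theorem \ref{T2}. This would be the restricted analogue of Freiman's conjecture (see \cite{Jin}) that Theorem D holds for $b'<k/3-2$. We prove it when $b\le\varepsilon k$, and in the whole range when $A$ is not one-dimensional, but not in general. We do not compute $\varepsilon$, $K$ or $C$.

Combining Theorem D with Schoen's estimate $|2A|-|\rs A|=o(k)$ gives the alternatives of Theorem \ref{T1} only with errors $o(k)$, which may be far larger than $b$. We use these two results to reduce to the case $l=2k+o(k)$, and the main work begins there. As in \cite{LS,Lev}, we reduce $A$ modulo $l$. We then study the gap set $W$ of Wang and Tang \cite{WT1}.

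Section \ref{S2} collects the lemmas. Section \ref{S3} deals with sets that are not one-dimensional. In Section \ref{S4} we show that, for a one-dimensional counterexample, $W$ lies in a short arc of $\Z_l$. In Section \ref{S5} we use this arc to cut $A$ into segments, and an exact count leads to a contradiction. The theorems are deduced in Section \ref{S6}.

\section{Lemmas}\label{S2}

The first five lemmas are known.

\begin{lem}[Kneser \cite{Kneser}]\label{Kn}
Let $P,Q$ be nonempty subsets of a finite abelian group $G$, and let $H$ be the stabilizer of $P+Q$. Then $|P+Q|\ge|P+H|+|Q+H|-|H|$.
\end{lem}

If $0\in Q$ and $Q$ generates $G$, then either $H=G$ or $|Q+H|\ge2|H|$. In this case Lemma \ref{Kn} gives Olson's bound \cite{Olson}
\begin{equation}\label{Ol}
|P+Q|\ge\min\{|G|,\,|P|+|Q|/2\}.
\end{equation}

\begin{lem}[Lev and Smeliansky \cite{LS}]\label{LSm}
Let $P,Q\subseteq\Z$ be finite, with $P$ normalized, $\min Q=0$ and $\max Q\le\max P$. Then
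$$|P+Q|\ge\min\{\max P+|Q|,\ |P|+2|Q|-3\}.$$
\end{lem}

\begin{lem}[Stanchescu \cite{Stan}; see also \cite{GS}]\label{St}
Every sufficiently large finite set $P\subseteq\Z^2$ with $|2P|<\frac72|P|-7$ is covered by three parallel lines.
\end{lem}

\begin{lem}[Schoen \cite{Schoen}]\label{Sc}
For finite sets $P\subseteq\Z$ with $|\rs P|\le4|P|$, we have $|2P|=|\rs P|+o(|P|)$ as $|P|\to\infty$.
\end{lem}

\begin{proof}
The set $Q=\{a\in P:2a\notin\rs P\}$ has $|2P|-|\rs P|$ elements and contains no three-term arithmetic progression. By Ruzsa \cite{Ruzsa}, such sets satisfy $|2Q|/|Q|\to\infty$ as $|Q|\to\infty$. Since $|2Q|\le5|P|$, we get $|Q|=o(|P|)$.
\end{proof}

\begin{lem}[Freiman \cite{FreimanBook}]\label{Fr}
There is an absolute constant $C_0$ such that $l\le C_0k$ whenever $A$ is one-dimensional, $k$ is sufficiently large and $|2A|\le5k$.
\end{lem}

\begin{proof}
We use Freiman's theorem in the form of \cite[Theorem 1.2]{Bilu}. It gives a box $B\subseteq\Z^r$ with $|B|\le C_0k$ and an affine map $\varphi:\Z^r\to\Z$ such that $A\subseteq\varphi(B)$ and $\varphi$ is injective on $B+B$. The coordinates of $\varphi^{-1}:A\to B$ are Freiman homomorphisms, so they are affine. Hence the image of $A$ in $B$ lies on a line. The points of $B$ on this line form an arithmetic progression, and $\varphi$ maps it onto an arithmetic progression containing $A$. As $A$ is normalized, $l<|B|$.
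\end{proof}

A \emph{hole} of a finite set $P\subseteq\Z$ is an element of $[\min P,\max P]\setminus P$. The next observation is standard; compare \cite{Lev,BG}.

\begin{lem}\label{Ho}
Let $P\subseteq[0,\lambda]$ contain $0$ and $\lambda$ and have $h$ holes. If $u\in[0,\lambda]\setminus\rs P$, then $[1,u]$ contains at least $u/2$ holes, and $u$ is a hole unless $u=0$. Consequently, $[2h+1,2\lambda-2h-1]\subseteq\rs P$.
\end{lem}

\begin{proof}
Each of the disjoint pairs $\{i,u-i\}$, $0\le i<u/2$, contains a hole. This proves the first assertion and gives $u\le2h$. Applying the same bound to $\lambda-P$ proves the second assertion.
\end{proof}

\begin{lem}\label{Wr}
Let $P$, $\lambda$ and $h$ be as in Lemma \ref{Ho}, and let $N$ be an integer with $8h<N\le2\lambda$. If $\rs P$ misses $c\ge1$ residue classes modulo $N$, then $N-2|P|\ge2c-4$.
\end{lem}

\begin{proof}
Put $\theta=2\lambda-N\ge0$ and $P^*=\lambda-P$. Let $T$ consist of the representatives $u$ of the $c$ classes with $-N/2<u\le N/2$, and put $T^*=\theta-T$. For $u\in T$, neither $u$ nor $u+N$ lies in $\rs P$. Hence
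$$T\cap\rs P=\emptyset,\qquad T^*\cap\rs P^*=\emptyset.$$
Since $u\le\lambda$ and $u+N>2h$, Lemma \ref{Ho} gives $u\le2h$ and $u+N\ge2\lambda-2h$. So all elements of $T$ and of $T^*$ are at most $2h$.

Let $h'$ and $h^*$ be the numbers of holes of $P$ and of $P^*$ in $[1,2h]$. As $4h<\lambda$, we have $h'+h^*\le h$. By Lemma \ref{Ho}, every $u\in T$ with $u\ge0$ satisfies
\begin{equation}\label{hh}
h'\ge u/2+|\{t\in T:t>u\}|.
\end{equation}
The same holds with $h^*,T^*$ in place of $h',T$.

{\bf Case 1.} There is a $u\in T\cap[0,\theta]$. Apply (\ref{hh}) to $u\in T$ and to $\theta-u\in T^*$, and add. This gives $h\ge\theta/2+c-1$.

{\bf Case 2.} $T\cap[0,\theta]=\emptyset$. Let $c'$ and $c^*$ count the elements of $T$ and of $T^*$ exceeding $\theta$, so that $c'+c^*=c$. By symmetry we may assume that $c'\ge1$. Then $h'\ge\theta/2+c'-1$ by (\ref{hh}), and $h^*\ge c^*$ by Lemma \ref{Ho}. Again $h\ge\theta/2+c-1$.

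In both cases $N-2|P|=2h-2-\theta\ge2c-4$, and Lemma \ref{Wr} follows.
\end{proof}

\begin{lem}\label{Wi}
Let $V$ be a normalized set of $c\ge2$ integers with $\max V=M$, and let $P\subseteq\Z_L$ with $L>2M$. Call $z\in\Z_L\setminus P$ \emph{enclosed} if $z-i,z+j\in P$ for some integers $i,j\ge1$ with $i+j\le M$. Then the number of enclosed elements is at most
$$\frac{6M}{c-1}\,|(P+V)\setminus P|.$$
\end{lem}

\begin{proof}
Put $Q=(P+V)\setminus P$ and
$$\Theta=Q\cup(Q-M)\cup\bigl((P-M)\setminus P\bigr).$$
Since $|(P-M)\setminus P|=|(P+M)\setminus P|\le|Q|$, we have $|\Theta|\le3|Q|$.

Consider a window $y+[0,M-1]$ which meets $P$, and put $P_y=\{j\in[0,M-1]:y+j\in P\}$. The image of $V$ in $\Z_M$ has $c-1$ elements, contains $0$ and generates $\Z_M$. By (\ref{Ol}), at least
$$\min\Bigl\{M-|P_y|,\ \frac{c-1}2\Bigr\}\ge\frac{c-1}{2M}\,(M-|P_y|)$$
integers $j\in[0,M-1]\setminus P_y$ are congruent modulo $M$ to an element of $P_y+V$. For each such $j$, one of $y+j$ and $y+j+M$ lies in $P+V$, and therefore $y+j\in\Theta$.

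Now sum over all windows meeting $P$. Each element of $\Z_L$ lies in $M$ windows, and every window containing an enclosed element meets $P$. If there are $e$ enclosed elements, we obtain $\frac{c-1}{2M}\,Me\le M|\Theta|\le3M|Q|$. Lemma \ref{Wi} follows.
\end{proof}

\section{Results on sets that are not one-dimensional}\label{S3}

For these sets we obtain the sharp conclusion in the whole range of $b$.

\begin{pro}\label{P1}
Let $k$ be sufficiently large and $b<(k-10)/3$. If $A$ is not one-dimensional, then $l\le2k-4+2b$ or $A$ is contained in a bi-arithmetic progression of length at most $k+b$.
\end{pro}

\begin{proof}
Let $f$ be a non-affine Freiman homomorphism on $A$. The set $\widetilde A=\{(a,f(a)):a\in A\}$ is not collinear, and the first projection is injective on $2\widetilde A$. By Lemma \ref{Sc}, $|2\widetilde A|=|2A|<\frac72k-7$. By Lemma \ref{St}, $\widetilde A$ lies on two or three parallel lines, each of which it meets.

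Suppose that there are three lines, containing in order $k_1,k_2,k_3$ points. Call a restricted sum of type $ij$ if its summands come from lines $i$ and $j$. The sums of types $11$, $12$, $23$, $33$ lie on four distinct lines, and those of types $22$ and $13$ lie on none of these four. Hence
\begin{align*}
|\rs A|&\ge(2k_1-3)+(k_1+k_2-1)+(k_2+k_3-1)+(2k_3-3)\\
&\qquad+\max\{2k_2-3,\ k_1+k_3-1\}\\
&\ge 3k-k_2-8+\tfrac23(2k_2-3)+\tfrac13(k-k_2-1)=3k-7+\frac{k-10}3,
\end{align*}
contrary to the hypothesis.

So there are two lines, and $A=A_1\cup A_2$ with $2A_1$, $A_1+A_2$, $2A_2$ pairwise disjoint. Write $A_i=\alpha_i+d\cdot B_i$, where $d\ge1$, $\min B_i=0$ and $\gcd(B_1\cup B_2)=1$. Put
$$k_i=|B_i|,\qquad l_i=\max B_i,\qquad h_i=l_i+1-k_i,$$
and assume that $k_1\ge k_2\ge1$. Define nonnegative integers $x,y$ by
$$|\rs B_1|=2k_1-3+x,\qquad |B_1+B_2|=k-1+y.$$
Since $|\rs B_2|\ge2k_2-3$, we have
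\begin{equation}\label{xy}
x+y\le b<\frac{k-10}3\le\frac{2k_1-10}3 .
\end{equation}

If $\gcd(B_1)>1$, split $B_2$ into its multiples of $\gcd(B_1)$ and the rest. Both parts are nonempty and their sumsets with $B_1$ are disjoint, so $y\ge k_1-1$, contrary to (\ref{xy}). Thus $B_1$ is normalized. By (\ref{xy}) and Lemma \ref{Sc}, $|2B_1|<2.9k_1$. Theorem A now gives $l_1\le2k_1-5$, and Theorem B gives $h_1\le x$. We claim that
\begin{equation}\label{claim}
h_1+h_2\le x+y.
\end{equation}

This is clear if $k_2=1$, so let $k_2\ge2$. Let $\nu$ be the number of residue classes modulo $l_2$ missed by $B_1+B_2$. The least element of $B_1+B_2$ in any of the other classes does not lie in $B_1+l_2$. Hence $|B_1+B_2|\ge k_1+l_2-\nu$, that is,
\begin{equation}\label{nu}
h_2\le y+\nu .
\end{equation}

{\bf Case 1.} $k_2\ge y+3$. Then $B_2$ is normalized, since otherwise $y\ge k_2-1$ as above. If $l_2\ge l_1$, then Lemma \ref{LSm} gives $h_2\le y$. If $l_2<l_1$, it gives $h_1\le y$. In that case $B_1$ meets at least $l_2-y$ classes modulo $l_2$, and $B_2$ meets $k_2-1>y$ classes. So $\nu=0$, and again $h_2\le y$. Together with $h_1\le x$, this proves (\ref{claim}).

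{\bf Case 2.} $k_2\le y+2$. By (\ref{xy}) and $h_1\le x$,
\begin{equation}\label{k1}
k_1>3h_1+2y+8 .
\end{equation}
By (\ref{nu}), $B_1$ meets at most $l_2-\nu\le2y+1$ classes modulo $l_2$. It meets at least $\min\{k_1,l_2-h_1\}$ of them. So $l_2\le h_1+2y+1$.

Let $u$ and $u^*$ be the largest elements of $[0,l_1]$ outside $\rs B_1$ and outside $\rs(l_1-B_1)$, respectively. By Lemma \ref{Ho}, the intervals $[1,u]$ and $[l_1-u^*,l_1-1]$ contain at least $u/2$ and $u^*/2$ holes of $B_1$. They are disjoint, because $l_1>4h_1$ by (\ref{k1}). Hence $u+u^*\le2h_1$. The interval $[u+1,l_1-u^*-1]$ therefore has at least $k_1-h_1-2\ge l_2$ elements, and so it contains at least $\nu$ holes of $B_1$.

If $z\in[1,2l_1-1]\setminus\rs B_1$, then either $z$ is a hole in $[1,u]$, or $z-l_1$ is a hole in $[l_1-u^*,l_1-1]$. It follows that
$$|\rs B_1|\ge2l_1-1-(h_1-\nu)=2k_1-3+h_1+\nu.$$
Thus $x\ge h_1+\nu$, and (\ref{nu}) gives (\ref{claim}).

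Put $I=\alpha_1+d\cdot[0,l_1]$ and $J=\alpha_2+d\cdot[0,l_2]$. Then $A\subseteq I\cup J$, and $|I|+|J|\le k+b$ by (\ref{xy}) and (\ref{claim}). We are done if $2I$, $I+J$, $2J$ are pairwise disjoint. Otherwise $d$ divides $2(\alpha_1-\alpha_2)$. Since $A$ is normalized, $\gcd(d,\alpha_1-\alpha_2)=1$, so $d\le2$. If $d=2$, then $2I$ meets $2J$, so the convex hulls of $I$ and $J$ meet. If $d=1$, then the distance between $I$ and $J$ is at most $\max\{l_1,l_2\}$. In both cases
$$l\le2(l_1+l_2)\le2(k+b-2).$$
Proposition \ref{P1} is proved.
\end{proof}

\section{Almost periods and the gap set}\label{S4}

Call a sequence of one-dimensional normalized sets $A$ \emph{critical} if
\begin{equation}\label{crit}
k\to\infty,\qquad \limsup b/k\le0,\qquad l\ge\max\{2k-4,\ 2k-3+2b\}.
\end{equation}
Our aim is to show that there is no critical sequence. In this section and the next we assume that one is given. We suppress its index, and all asymptotic notation refers to it. A subsequence of a critical sequence is critical, so we may pass to subsequences freely.

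Let $X$ be the image of $A$ in $\Z_l$, and put
$$n=|X|=k-1,\qquad g=l-2n,\qquad \delta(t)=|(X+t)\setminus X|\quad(t\in\Z_l).$$
The function $\delta$ is even and subadditive. Define
\begin{align*}
W&=\{w\in[0,l]\setminus A:\ w\notin\rs A,\ w+l\notin\rs A\},\qquad c=|W|,\\
D&=\{z\in[0,l]\setminus A:\ z\in\rs A,\ z+l\in\rs A\}.
\end{align*}
We also regard $W$ as a subset of $\Z_l$. No element of $W$ is a sum of two distinct elements of $X$. So the set
$$Y=\{w-x:\ w\in W,\ x\in X,\ w\ne2x\}\subseteq\Z_l$$
is disjoint from $X$, and
\begin{equation}\label{Y}
|Y|\le n+g .
\end{equation}

\begin{lem}\label{Ba}
For a critical sequence, the following hold:

(1) $g=o(l)$ and $|2A|\le\frac32l+o(l)$;

(2) $-2\le g\le2c-5$, $c\ge2$ and $|D|\le c$;

(3) $\delta(w-w')\le g+4$ for all $w,w'\in W$.
\end{lem}

\begin{proof}
(1) By Lemma \ref{Sc}, $|2A|\le3k+o(k)$. Since $A$ is one-dimensional, a bi-arithmetic progression containing $A$ must contain it in one of its two parts, and so has length greater than $l\ge2k-4$. Theorems A and D therefore give $l\le2k+o(k)$.

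(2) The set $\rs A$ contains $l$, and it contains $a$ and $a+l$ for each $a\in A\setminus\{0,l\}$. Counting the contributions of the $l+1-k$ holes, we find that
$$|\rs A|=l+k-2+|D|-c.$$
Thus $b=g+3+|D|-c$. By (\ref{crit}), $g\ge-2$ and $2b\le g+1$. Hence $0\le2|D|\le2c-g-5$, which gives (2).

(3) At most four elements $x\in\Z_l$ satisfy $2x\in\{w,w'\}$. By (\ref{Y}), it follows that $|(w-X)\cup(w'-X)|\le n+g+4$.
\end{proof}

We say that a set \emph{almost fills} a residue class in an interval if it contains all but $o(l)$ of the integers of that class in the interval. Fix a modulus $\nu$ and classes $i,i'$. An integer $z\in[0,2l]$ of the class $i+i'$ has $\min\{z,2l-z\}/\nu-O(1)$ representations as a sum of distinct integers of $[0,l]$ from the classes $i$ and $i'$. This gives the following fact.

\begin{itemize}
\item[$(*)$] If $A$ almost fills the classes $i$ and $i'$ in $[0,l]$, then $\rs A$ almost fills the class $i+i'$ in $[0,2l]$.
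\end{itemize}

\begin{pro}\label{P2}
No critical sequence admits integers $u$ with $l/4\le u\le l/2$ and $\delta(u)=o(l)$.
\end{pro}

\begin{proof}
Suppose that such integers exist. If $l/3<u<2l/5$, replace $u$ by $l-2u$. This keeps $\delta(u)=o(l)$. Now $l/5<u\le l/3$ or $2l/5\le u\le l/2$. In either case $r=\lfloor l/u\rfloor$ satisfies $2\le r\le4$ and
\begin{equation}\label{ru}
(2r-1)u\ge6l/5 .
\end{equation}

Let $Z^*$ be the image of $A$ in $\Z_u$. Let $Z\subseteq Z^*$ consist of the classes all of whose representatives in $[0,l]$ lie in $A$. A class in $Z^*\setminus Z$ contains integers $z,z+u\in[0,l]$ of which exactly one lies in $A$, so $|Z^*\setminus Z|\le2\delta(u)$. Also, $z+l-u\in A$ for all but at most $\delta(u)$ elements $z\in A\cap[0,u-1]$. Therefore
\begin{equation}\label{Z}
|(Z^*\cup(Z^*+l))\setminus Z|=o(l).
\end{equation}
The function $y\mapsto|X\cap(y+[0,u-1])|$ on $\Z_l$ has mean $un/l=u/2+o(l)$ and total variation $2\delta(u)$. Its value at $0$ lies between $|Z|$ and $|Z^*|$. Hence $|Z|=u/2+o(l)$.

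The set $A\cup(A+l)\subseteq2A$ has $2k-1=l+o(l)$ elements, all in the classes of $Z^*\cup(Z^*+l)$. Each class of $Z+Z$ contains at least $2r-1$ elements of $2A$. By (\ref{Z}),
$$|2A|\ge l+(2r-1)\bigl(|Z+Z|-u/2\bigr)-o(l).$$
By Lemma \ref{Ba} (1) and (\ref{ru}), we get $|Z+Z|\le\bigl(\frac{11}{12}+o(1)\bigr)u$.

Let $\nu$ be the index in $\Z_u$ of the stabilizer of $Z+Z$, and let $R$ be the image of $Z$ in $\Z_\nu$. By Lemma \ref{Kn}, we have $\nu\le12$ and $2|R|-1\le|R+R|\le\nu-1$. We may assume that $\nu$ and $R$ are fixed. Since $|Z|=u/2+o(l)$, it follows that
$$|R|=\nu/2,\qquad |R+R|=\nu-1,$$
and that $A$ almost fills each class of $R$ in $[0,l]$. By (\ref{Z}), $R+l=R$. So translation by $l$ fixes the unique element of $\Z_\nu$ outside $R+R$, and $\nu\mid l$. By $(*)$, $|2A|\ge2l(1-1/\nu)-o(l)$. Hence $\nu=2$ or $\nu=4$.

{\bf Case 1.} $\nu=4$. Then $R=\{i,i+1\}$ for some $i$, and $2A$ has $\frac32l-o(l)$ elements in the classes $2i$, $2i+1$, $2i+2$. An element of $A$ in the class $i+2$ or $i+3$ would give $l/4-o(l)$ further sums in the class $2i+3$, contrary to Lemma \ref{Ba} (1). So $A$ lies in two adjacent classes modulo $4$. Then $A$ is not one-dimensional, a contradiction.

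{\bf Case 2.} $\nu=2$ and $R=\{1\}$. In $[0,2l]$, the set $\rs A$ almost fills the even class and $A\cup(A+l)$ almost fills the odd class. This contradicts Lemma \ref{Ba} (1).

{\bf Case 3.} $\nu=2$ and $R=\{0\}$. Write $A=2\cdot B_1\cup(2\cdot B_2+1)$ and $k_i=|B_i|$. Then $B_1$ is normalized, $\max B_1=l/2$, $k_1=l/2-o(l)$ and $k_2\ge1$. By Theorem B, $|\rs B_1|\ge l/2+k_1-2$. By Lemma \ref{LSm} and $l/2\ge k-2$, we have $|B_1+B_2|\ge k_1+2k_2-3$. Adding the even and odd sums gives $|\rs A|\ge l/2+2k-5$. This means that $l\le2k-4+2b$, contrary to (\ref{crit}).

Proposition \ref{P2} is proved.
\end{proof}

\begin{pro}\label{P3}
After passing to a subsequence, there is a fixed positive integer $q$ such that
$$W=w_0-q\cdot V\quad\text{in }\Z_l,$$
where $w_0\in W$ and $V$ is a normalized set of $c$ integers with $M=\max V=o(l)$. Moreover, $|D|=o(l)$.
\end{pro}

\begin{proof}
Let $t\in[1,l/2]$ be the largest cyclic distance between two elements of $W$. Suppose that $t/(g+4)\to\infty$ along a subsequence. Put $u=t\lfloor l/(2t)\rfloor$. Then $l/4\le u\le l/2$, and Lemma \ref{Ba} (3) gives
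$$\delta(u)\le\frac{l}{2t}\,(g+4)=o(l),$$
contrary to Proposition \ref{P2}. Hence $t=O(g+4)=o(l)$.

So $W$ lifts to a set of integers of diameter $O(g+4)$. Write this set as $w_0-q\cdot V$ with $V$ normalized. Then $q(c-1)\le qM=O(g+4)$. By Lemma \ref{Ba} (1), we get $M=o(l)$ and $c=o(l)$. By Lemma \ref{Ba} (2), we get $q=O(1)$ and $|D|=o(l)$.
\end{proof}

\section{Segments and the exact count}\label{S5}

We keep the notation of Proposition \ref{P3}, and assume that $\mu=\gcd(q,l)$ is also fixed. Put $L=l/\mu$. In this section a \emph{class} means a residue class modulo $\mu$. Each class in $\Z_l$ is a cycle $x,x+q,x+2q,\ldots$ of length $L$, and distances within a class are measured in steps of $q$.

Consider a class meeting $X$. Call it \emph{full} if every element of $X$ in it is followed by another element of $X$ within $M$ steps. Otherwise, cut the cycle wherever two consecutive elements of $X$ are more than $M$ steps apart, and call the resulting subsets of $X$ \emph{segments}. A segment has the form
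\begin{equation}\label{seg}
x_0+q\cdot P,\qquad \{0,\lambda\}\subseteq P\subseteq[0,\lambda],\qquad \lambda+M<L.
\end{equation}
Let $s$ be the number of segments and let $R\subseteq\Z_\mu$ be the set of full classes. We may assume that $R$ is fixed. Put
$$E=\{x\in X:2x\in W\}.$$

\begin{lem}\label{Se}
(1) $X$ omits at most $24M$ elements of any full class, and each set $P$ in (\ref{seg}) has at most $24M$ holes.

(2) Every element of $E$ lies in a segment, within $24M$ steps of one of its ends.

(3) If every class outside $R$ contains at most $L/2+o(l)$ elements of $X$, then $R$ is empty or a subgroup of $\Z_\mu$.
\end{lem}

\begin{proof}
(1) We have $W-X\subseteq Y\cup E$ and $|E|\le2c$. By (\ref{Y}) and Lemma \ref{Ba} (2),
$$|(X+q\cdot V)\setminus X|=|W-X|-n\le g+2c\le4(c-1).$$
Now identify each class with $\Z_L$ and apply Lemma \ref{Wi}.

(2) Suppose that $x\in X$ lies in a full class, or lies in a segment more than $24M$ steps from both ends. By (1), there is an $i\in[1,24M+1]$ with $x-iq,x+iq\in X$. These two elements are distinct, since $M=o(l)$. So $2x\notin W$.

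(3) Let $i,i'\in R$. By (1) and $(*)$, the set $\rs A$ almost fills the class $i+i'$ in $[0,2l]$. Since $\mu\mid l$, the set $A\cup D$ almost fills this class in $[0,l]$. As $|D|=o(l)$, we get $i+i'\in R$.
\end{proof}

We have no good bound for $|E|$. The point of the next proof is that a count along monotone chains loses at most two elements in each class, however large $E$ may be.

\begin{pro}\label{P4}
We have $s\le1$ for all but finitely many members of the sequence.
\end{pro}

\begin{proof}
To the segment (\ref{seg}) we attach the \emph{chain} of pairs $(x,v)$ given by
$$(x_0+qj,\,0)\quad(j\in P),\qquad (x_0+q\lambda,\,v)\quad(v\in V\setminus\{0\}).$$
It has $|P|+c-1$ members. The elements $w_0-qv-x$ are distinct as $(x,v)$ runs over all the chains, because consecutive segments are more than $M$ steps apart. They also differ from the elements $w_0-x$ with $x\in X$ in a full class, and the latter lie in $Y$ by Lemma \ref{Se} (2).

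Call a member $(x,v)$ of a chain \emph{bad} if $2x=w_0-qv$, and let $\beta$ be the number of bad pairs. Every other pair gives an element of $Y$. So $|Y|\ge n+s(c-1)-\beta$. By (\ref{Y}) and Lemma \ref{Ba} (2),
\begin{equation}\label{count}
s(c-1)-\beta\le g\le2c-5 .
\end{equation}

Let $(x,v)$ and $(x',v')$ be distinct bad pairs with $x,x'$ in the same class. Write $x'=x+jq$ with $|j|\le L/2$. Then $2j\equiv v-v'\pmod L$. Suppose that $2j=v-v'$. Then $0<|j|\le M$, so $x$ and $x'$ lie in the same segment and their positions in it differ by $j$. But $j$ and $v'-v$ have opposite signs, which is impossible in a chain. Therefore
\begin{equation}\label{far}
|j|\ge(L-M)/2 .
\end{equation}
Since $M=o(l)$, a class contains at most two bad pairs. Bad pairs occur only in the classes $i$ with $2i\equiv w_0\pmod\mu$. Hence $\beta\le2$ if $\mu$ is odd, and $\beta\le4$ if $\mu$ is even.

Now suppose that $s\ge2$ along a subsequence. By (\ref{count}), $\beta\ge3$. So $\mu$, $l$ and $g$ are even, and thus $g\le2c-6$. Then (\ref{count}) forces $s=2$ and $\beta=4$. There are therefore two classes $i$ with $2i\equiv w_0\pmod\mu$, and each of them contains one segment and two bad pairs.

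A chain has at most one bad pair with $v>0$, and the equation $2x=w_0$ has at most two solutions in $\Z_l$. So this equation has two solutions $\xi$ and $\xi+l/2$, one in each segment, and the other bad pair of each chain is at the last point of its segment. By (\ref{far}), the last point comes $L/2+O(M)$ steps after the solution. By Lemma \ref{Se} (2), the solution is then within $24M$ steps of the first point. By Lemma \ref{Se} (1), the two segments differ in $o(l)$ elements from
\begin{equation}\label{two}
\xi+q\cdot[0,L/2]\qquad\text{and}\qquad \xi+l/2+q\cdot[0,L/2].
\end{equation}

If $R=\emptyset$, then $\delta(l/2)=o(l)$, contrary to Proposition \ref{P2}. So $R$ is a subgroup by Lemma \ref{Se} (3), and $0\in R$. The class of $w_0$ is not full, since otherwise $w_0$ would be a sum of two distinct elements of $X$. In particular, $w_0\not\equiv0\pmod\mu$. Then $2w_0\not\equiv w_0\pmod\mu$, so this class contains no segment either. Thus it is disjoint from $X$.

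On the other hand, (\ref{two}) gives a set $U\subseteq[0,l/2-1]$ with $|U|\gg l$ and $U\cup(U+l/2)\subseteq A$, lying in a single class $i$ with $2i\equiv w_0\pmod\mu$. For distinct $u,u'\in U$, both $u+u'$ and $u+u'+l$ belong to $\rs A$. Also, $u+u'$ lies in the class of $w_0$, and so it is not in $A$. Hence $\rs U\subseteq D$, contrary to $|D|=o(l)$.

Proposition \ref{P4} is proved.
\end{proof}

\begin{pro}\label{P5}
There is no critical sequence.
\end{pro}

\begin{proof}
By Proposition \ref{P4}, we may assume that there is at most one segment. Let $\sigma\in[0,L]$ be its cardinality, with $\sigma=0$ if there is none. By Lemma \ref{Ba} (1) and Lemma \ref{Se} (1),
$$|R|L+\sigma=\mu L/2+o(l).$$
If $\mu$ is even, then $\min\{\sigma,L-\sigma\}=o(l)$. So $X$ differs from a union of classes in $o(l)$ elements, and $\delta(u)=o(l)$ for every multiple $u$ of $\mu$. This contradicts Proposition \ref{P2}.

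Hence $\mu$ is odd, $\sigma=L/2+o(l)$ and $|R|=(\mu-1)/2$. By Lemma \ref{Se} (3), $\mu=1$ or $\mu=3$. If $\mu=3$, then $A$ meets exactly two classes modulo $3$, so it is not one-dimensional.

Thus $\mu=1$, and $X=x_0+q\cdot P$ is a single segment as in (\ref{seg}). The set $P$ has $n$ elements and $o(l)$ holes. Since $q$ is invertible modulo $l$, the set $\rs P$ misses the $c$ residue classes $q^{-1}(w-2x_0)$ modulo $l$, where $w\in W$. If $l\le2\lambda$, then Lemma \ref{Wr} gives $g\ge2c-4$, contrary to Lemma \ref{Ba} (2). So $2\lambda<l$.

Define $f:A\to P$ by $a\equiv x_0+qf(a)\pmod l$. The sum $a+a'$ determines $f(a)+f(a')$ modulo $l$, and $0\le f(a)+f(a')<l$. So $f$ is a Freiman homomorphism. It is not constant, and $f(0)=f(l)$, so it is not affine. This contradicts the assumption that $A$ is one-dimensional, and Proposition \ref{P5} is proved.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

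\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the theorem is false. Then for every positive integer $j$ there is a normalized set $A$ with $k\ge j$, $l\ge2k-4$ and $b\le k/j$ which satisfies neither (i) nor (ii). In particular, $l\ge2k-3+2b$. By Proposition \ref{P1}, these sets are one-dimensional for all large $j$. They form a critical sequence, contrary to Proposition \ref{P5}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $b=0$ and $l\ge2k-3$, then (i) fails, so $A$ is a bi-arithmetic progression by (ii). For any bi-arithmetic progression $A=I\cup J$ we have
$$|\rs A|=|\rs I|+|\rs J|+k-1.$$
This equals $3k-7$ if $|I|,|J|\ge2$, and it equals $3k-6$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $C=\max\{2,C_0/\varepsilon\}$, with $C_0$ as in Lemma \ref{Fr}. Suppose first that $A$ is not one-dimensional or that $b\le\varepsilon k$. By Proposition \ref{P1} or Theorem \ref{T1}, one of (i) and (ii) holds. Since (i) implies $b\ge0$, the conclusion follows.

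In the remaining case, $A$ is one-dimensional and $b>\varepsilon k$. Since $|2A|\le|\rs A|+k\le5k$, Lemma \ref{Fr} gives $l\le C_0k\le Cb$. Theorem \ref{T2} is proved.
\end{proof}

\end{document}
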